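\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\pnats}{\mathbb{N}_+}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\preals}{\mathbb{R}_+}
\newcommand{\comps}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\domain}{\mathcal{D}}
\newcommand{\sing}{\mathcal{V}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\chat}{\widehat{c}}
\newcommand{\ahat}{\widehat{\alpha}}
\newcommand{\gt}{\widetilde{g}}
\newcommand{\htil}{\widetilde{h}}
\newcommand{\ut}{\widetilde{u}}
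\newcommand{\gu}{\underline{g}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[An elementary proof for smooth points]
{Asymptotics of coefficients of multivariate generating functions:\\
an elementary proof for smooth points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a power series $\sum F_\beta x^\beta$ in $d$ variables that represents a quotient $G/H^p$ of holomorphic functions, and a direction $\alpha$ governed by a strictly minimal smooth point of the variety $H=0$.
Raichev and Wilson found every term of the asymptotic expansion of $F_{n\alpha}$ by appealing to H\"ormander's stationary phase theorem.
We give a short self-contained proof of their result.
Its main step is to choose suitable coordinates and multiply each of them by a complex number close to $1$.
Taylor's formula and the Gaussian integral then produce the whole expansion.
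The same argument covers degenerate points in two variables and, at nondegenerate points, gives uniformity in $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that $\sum_{\beta\in\nats^d}F_\beta x^\beta$ is the Maclaurin series of $F=G/H^p$, with $G$ and $H$ holomorphic and $p$ a positive integer.
Pemantle and Wilson \cite{PeWi2002} showed how a smooth point of the variety $H=0$ determines an asymptotic expansion of $F_{n\alpha}$, and Raichev and Wilson \cite[Theorem 3.2]{RaWi2008} gave a closed formula for all of its terms.
The purpose of this article is to prove that formula by elementary means.

The difficulty lies in an integral $\int u\,\me^{-\omega g}$ whose phase $g$ is complex.
Raichev and Wilson quote H\"ormander's theorem \cite[Theorem 7.7.5]{Horm1983} for it, as does Melczer \cite{Melc2017}.
The proof of that theorem combines repeated integration by parts for complex phases with the Fourier transforms of oscillating Gaussians.
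The alternative for analytic phases is the holomorphic Morse lemma \cite{Sjos1982,PeWi2010}.
In \cite[Section 4]{PeWi2010} it is followed by a chain homotopy, Stokes's theorem and a lemma on orientations, and the higher coefficients are expressed through the Morse coordinates.
Neuschel \cite[Theorem 2.1]{Neus2014} has a short elementary proof for the leading term, but it assumes that $\Re g''(0)$ is positive definite.
In our setting this matrix can be zero.

We remove that obstacle with a diagonal matrix.
Rotate the real coordinates so that $\Im g''(0)$ has diagonal form, with entries $\tau_j$, and multiply the $j$th coordinate by $1-\mi\delta\tau_j$ for a small $\delta>0$.
On the resulting contour $\Re g$ grows quadratically, so every error term can be estimated by its absolute value.
The contour is a product of segments, so Cauchy's theorem in one variable justifies the move.
It is also linear, so the closed formula comes straight from Gaussian moments.
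None of the machinery listed above is needed.

The ingredients have earlier sources.
The reduction to an integral is that of \cite{PeWi2002,RaWi2008}, except that we replace their residue calculation by the classical subtraction of a principal part \cite[Chapters IV and IX]{FlSe2009}.
Turning a ray is the usual way to evaluate Fresnel's integral, and pushing a contour along a gradient is standard; see \cite[Section 5]{PeWi2010}.
Contours are moved one coordinate at a time in \cite{AlRV2026}, for phases whose leading term already has positive real part.
The interpolation between a phase and its leading term comes from H\"ormander's proof.
Our contribution is Lemma~\ref{tilt}, which shows that so rigid a deformation always suffices, and the short proof it makes possible.

The article has four more sections.
Section~\ref{sec:notation} fixes terminology.
Section~\ref{sec:asymptotics} states the expansions, reduces them to integrals, and treats uniformity at nondegenerate points.
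Section~\ref{sec:examples} gives examples in which $\Re g''(0)=0$.
Section~\ref{sec:analysis} proves the expansions of the integrals and is independent of the other results.

\section{Notation and definitions}\label{sec:notation}

We keep close to the notation of \cite{RaWi2008}.
Throughout, $d\ge2$ and $m=d-1$.
We write $\pnats$ and $\preals$ for the positive integers and positive reals, and $\nats=\pnats\cup\{0\}$.
For $x\in\comps^d$ put $\widehat{x}=(x_1,\ldots,x_m)$.
The closed polydisc $\{x:|x_j|\le|c_j|\text{ for all }j\}$ is denoted by $\cl{D(c)}$.
Primes denote gradients and Hessians, and $x\cdot y=\sum x_jy_j$, without conjugation.

Fractional powers of complex numbers take their principal values.
If a matrix $S$ has no eigenvalue in $(-\infty,0]$, then $(\det S)^{-1/2}$ means the product of $\lambda^{-1/2}$ over its eigenvalues $\lambda$, which is a continuous function of $S$.
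This applies when $S$ is symmetric and invertible with $\Re S$ positive semidefinite, for then $Sx=\lambda x$ gives $|x|^2\Re\lambda=\bar{x}\cdot(\Re S)x\ge0$.

Let $G$ and $H$ be holomorphic on a domain $\domain\subseteq\comps^d$ containing $0$, with $H(0)\ne0$, and let $p\in\pnats$.
Put $F=G/H^p$ and $\sing=\{x\in\domain:H(x)=0\}$, and let $F_\beta$ be the Maclaurin coefficients of $F$.

\begin{definition}
A point $c\in\sing$ is \textbf{strictly minimal} if $\cl{D(c)}\subset\domain$ and $\sing\cap\cl{D(c)}=\{c\}$.
It is \textbf{smooth} if $H'(c)\ne0$.
A smooth point is \textbf{critical} for $\alpha\in\preals^d$ if the number $c_j\del_jH(c)/\alpha_j$ is the same for all $j\le d$.
\end{definition}

A critical point with $c_d\del_dH(c)\ne0$ therefore has no zero component.
Given $\alpha\in\pnats^d$ and $n\in\pnats$, we abbreviate
\[
\omega=\alpha_dn,\qquad
B_j(\omega)=\frac1{j!}\binom{\omega+p-1-j}{p-1-j}
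=\frac{(\omega+1)\cdots(\omega+p-1-j)}{(p-1-j)!\,j!}\quad(0\le j<p).
\]
All big-oh estimates in $\omega$ are for $\omega\ge1$.

\section{The full asymptotic expansion}\label{sec:asymptotics}

The expansions are written in terms of the following local data.

\begin{definition}\label{functions}
Let $\alpha\in\preals^d$, and let $c\in\sing$ satisfy $c_d\del_dH(c)\ne0$.
Near $c$ the implicit function theorem gives $H(w,y)=(y-h(w))U(w,y)$, where $h$ and $U$ are holomorphic and nonzero and $h(\chat)=c_d$.
Hence $(y-h(w))^pF(w,y)$ is holomorphic near $c$.
For $0\le j<p$ set
\[
u_j(w)=(-h(w))^{j-p}\,\frac{\del^j}{\del y^j}\Big((y-h(w))^pF(w,y)\Big)\Big|_{y=h(w)}.
\]
With $E(t)=(c_1\me^{\mi t_1},\ldots,c_m\me^{\mi t_m})$, set
\[
\ut_j=u_j\circ E,\qquad \htil=h\circ E,\qquad
\gt(t)=\log\frac{\htil(t)}{c_d}+\mi\,\frac{\ahat\cdot t}{\alpha_d}.
\]
These three functions are holomorphic near $0\in\comps^m$.
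We call $c$ \textbf{nondegenerate} if $\det\gt''(0)\ne0$.
\end{definition}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 3.2]{RaWi2008}}]\label{asymptotics}
Let $\alpha\in\pnats^d$.
Suppose that $c\in\sing$ is strictly minimal, smooth with $c_d\del_dH(c)\ne0$, critical for $\alpha$, and nondegenerate.
Then for each $N\in\nats$,
\begin{equation}\tag{$\star$}
F_{n\alpha}=c^{-n\alpha}\Bigg[\frac{(\det\gt''(0))^{-1/2}}{(2\pi\omega)^{m/2}}
\sum_{j=0}^{p-1}\sum_{k=0}^{N-1}B_j(\omega)\,\omega^{-k}L_k(\ut_j,\gt)
+O\big(\omega^{p-1-m/2-N}\big)\Bigg].
\end{equation}
Here, writing $A=g''(0)$, $\gu(t)=g(t)-\frac12\,t\cdot At$ and $\mathcal H=-\sum_{r,s}(A^{-1})_{rs}\del_r\del_s$,
\[
L_k(u,g)=\sum_{l=0}^{2k}\frac{\mathcal H^{k+l}(u\gu^l)(0)}{(-1)^k\,2^{k+l}\,l!\,(k+l)!}.
\]
Each term of $L_k(u,g)$ carries at most $2k$ derivatives of $u$ and $g''$ altogether.
\end{theorem}

With two variables, degenerate points can be handled as well.

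\begin{theorem}[{\cite[Theorem 3.3]{RaWi2008}}]\label{degenerate}
Let $d=2$ and keep the hypotheses of Theorem~\ref{asymptotics} other than nondegeneracy.
Let $v\ge2$ be the order of the zero of $\gt$ at $0$.
Then for each $N\in\nats$,
\[
F_{n\alpha}=c^{-n\alpha}\Bigg[\frac1{2\pi}\sum_{j=0}^{p-1}\sum_{k=0}^{N-1}
B_j(\omega)\,\omega^{-(k+1)/v}L^{[v]}_k(\ut_j,\gt)+O\big(\omega^{p-1-(N+1)/v}\big)\Bigg].
\]
Here, writing $a=g^{(v)}(0)/v!$ and $\gu(t)=g(t)-at^v$,
\begin{gather*}
L_k^{[v]}(u,g)=\sum_{l=0}^k\frac{(-1)^l\,\gamma_{k+vl}}{l!\,(k+vl)!}\,(u\gu^l)^{(k+vl)}(0),\\
\gamma_s=\frac1v\,\Gamma\Big(\frac{s+1}v\Big)
\Big(a^{-(s+1)/v}+(-1)^s\big((-1)^va\big)^{-(s+1)/v}\Big).
\end{gather*}
\end{theorem}

\begin{remark}
We do not need the assumptions in \cite{RaWi2008} that $c$ is an isolated critical point and that $G$ and $H$ are relatively prime.
The inclusion $\cl{D(c)}\subset\domain$ is used tacitly there and cannot be omitted: for $G=1/(1-10x_1)$ and $H=1-x_1-x_2$ one has $F_{(n,n)}\ge10^n$, although $c=(\frac12,\frac12)$.
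We have also specified the square root of the determinant, and corrected a misprint in $\gu$, where the Hessian must be evaluated at $0$.

Theorem~\ref{degenerate} merges two formulas of \cite{RaWi2008}.
For even $v$ the terms with odd $k$ vanish, and replacing $N$ by $2N$ gives the first.
For odd $v$ we have $a=\pm\mi|a|$, and the second follows from
\[
\gamma_s=\tfrac1v\,\Gamma\big(\tfrac{s+1}v\big)\,|a|^{-(s+1)/v}\,(\mi a/|a|)^s
\big(\zeta^{s+1}+(-1)^s\zeta^{-(s+1)}\big),\qquad\zeta=\me^{\mi\pi/(2v)}.
\]
\end{remark}

Both theorems are proved in four steps:
(1) extract the coefficient in the last variable by subtracting a principal part;
(2) extract the coefficient in the other variables as an integral;
(3) tilt the domain of that integral;
(4) expand by Taylor's formula.
The last two steps are carried out in Section~\ref{sec:analysis}.

\begin{lemma}[Step 1]\label{pole}
Let $c\in\sing$ be strictly minimal, with no zero component and with $\del_dH(c)\ne0$.
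Let $f_\omega(w)$ be the coefficient of $y^\omega$ in $F(w,y)$.
For each small enough open neighbourhood $X$ of $0$ in $\reals^m$ there is $\epsilon\in(0,1)$ such that, uniformly for $t\in[-\pi,\pi]^m$,
\[
c_d^\omega f_\omega(E(t))=O(\epsilon^\omega)+
\begin{cases}
\sum_{j<p}B_j(\omega)\,\ut_j(t)\,\big(\htil(t)/c_d\big)^{-\omega}&\text{if }t\in X,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By the definition of $u_j$, the principal part of $y\mapsto F(w,y)$ at $h(w)$ is
\[
\Pi(w,y)=\sum_{j<p}\frac{u_j(w)}{j!}\Big(1-\frac y{h(w)}\Big)^{j-p},
\]
and $F-\Pi$ extends holomorphically across $c$.
By strict minimality $F$ and $\Pi$ are holomorphic at all other points of the compact set $\{\chat\}\times\cl{D(c_d)}$.
So if $X$ is small, $F-\Pi$ is holomorphic and bounded near $E(X)\times\{|y|\le\rho\}$ for some $\rho>|c_d|$.
By Cauchy's inequality its coefficient of $y^\omega$ is $O(\rho^{-\omega})$.
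The coefficient of $y^\omega$ in $\Pi$ is $\sum_jB_j(\omega)u_j(w)h(w)^{-\omega}$, which settles the first case.

The compact set $E([-\pi,\pi]^m\setminus X)\times\cl{D(c_d)}$ misses $\sing$.
Hence in the second case the same estimate applies to $F$ itself, with a possibly smaller $\rho>|c_d|$.
Take $\epsilon=|c_d|/\rho$.
\end{proof}

\begin{lemma}[Step 2]\label{integral}
In the setting of Lemma~\ref{pole}, uniformly for all $\alpha\in\pnats^d$,
\[
c^{n\alpha}F_{n\alpha}=(2\pi)^{-m}\sum_{j<p}B_j(\omega)\int_X\ut_j(t)\,\me^{-\omega\gt(t)}\,dt+O(\epsilon^\omega).
\]
For any $\alpha\in\preals^d$ we have $\gt(0)=0$ and $\Re\gt(t)>0$ for small real $t\ne0$.
If $c$ is critical for $\alpha$, then $\gt'(0)=0$.
\end{lemma}

\begin{proof}
Since $F$ is holomorphic near $\cl{D(\chat)}\times\{0\}$, the function $f_\omega$ is holomorphic near $\cl{D(\chat)}$.
Therefore
\[
c^{n\alpha}F_{n\alpha}=(2\pi)^{-m}\int_{[-\pi,\pi]^m}c_d^\omega f_\omega(E(t))\,\me^{-\mi n\ahat\cdot t}\,dt,
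\]
and we insert Lemma~\ref{pole}.
For small real $t\ne0$ the point $(E(t),\htil(t))$ lies in $\sing\setminus\{c\}$, so strict minimality forces $|\htil(t)|>|c_d|$, that is, $\Re\gt(t)>0$.
Finally, implicit differentiation gives
\[
\del_j\gt(0)=\mi\Big(\frac{\alpha_j}{\alpha_d}-\frac{c_j\del_jH(c)}{c_d\del_dH(c)}\Big),
\]
which is zero at a critical point.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{asymptotics} and \ref{degenerate}]
Apply Theorem~\ref{gauss} or Theorem~\ref{gamma}, respectively, to the integrals in Lemma~\ref{integral}, and use $B_j(\omega)=O(\omega^{p-1})$.
For the count of derivatives, expand $\mathcal H^{k+l}(u\gu^l)(0)$ by Leibniz's rule.
In a nonzero term each factor $\gu$ receives at least three of the $2k+2l$ derivatives and so becomes a derivative of $g''$.
Discounting two derivatives for each of these $l$ factors leaves $2k$.
\end{proof}

The method also gives the uniformity asserted in \cite[Proposition 3.9]{RaWi2008}, with the error measured in $\omega$.

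\begin{proposition}\label{uniform}
Let $K\subset\preals^m\times\{1\}$ be compact.
Suppose that each direction in $K$ has a point of $\sing$ satisfying the hypotheses on $c$ in Theorem~\ref{asymptotics}.
Then for each $N$ one big-oh constant in $(\star)$ serves for all $\alpha\in\pnats^d$ with $\alpha/\alpha_d\in K$.
\end{proposition}

\begin{proof}
By compactness it is enough to treat directions near a fixed $\alpha^0\in K$.
Let $c$ be the point for $\alpha^0$ and let $g$ be the corresponding $\gt$.
For a nearby direction $\alpha$ the phase in Lemma~\ref{integral} is $g_\theta(z)=g(z)+\mi\theta\cdot z$, where $\theta=\ahat/\alpha_d-\ahat^{\,0}$.
Take $z_\theta$ from Proposition~\ref{stable} and put $c^*=(E(z_\theta),\htil(z_\theta))\in\sing$.
Then
\[
(c^*)^{n\alpha}=c^{n\alpha}\me^{\omega g_\theta(z_\theta)},
\]
and the translated amplitudes and phase of that proposition are the functions of Definition~\ref{functions} for $c^*$ and $\alpha$.
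As $g_\theta(z_\theta)\to0$ with $\theta$, the term $\epsilon^\omega\me^{\omega g_\theta(z_\theta)}$ is uniformly exponentially small.
Thus $(\star)$ holds at $c^*$, uniformly for small $\theta$.

It remains to see that $c^*$ is the point $c'$ supplied for $\alpha$ by the hypothesis.
The argument just given applies equally to $1/H$ and to each $x_j/H$.
For $p=1$ we have $L_0(\ut_0,\gt)=-G/(x_d\del_dH)$, evaluated at the point of expansion.
So the ratio of the coefficients of $x^{n\alpha}$ in $x_j/H$ and $1/H$ tends to $c_j^*$ as $n\to\infty$.
By Theorem~\ref{asymptotics} it also tends to $c_j'$.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples show why Step 3 is needed and why the square root needs care.
Both use a polynomial taken from \cite[Section 1]{RaSC2015}, namely
\[
q(x)=\tfrac1{16}\big(-1+(4+2\mi)x+(10-4\mi)x^2+(4+2\mi)x^3-x^4\big).
\]
With $s=\sin^2(t/2)$ we have $q(\me^{\mi t})=\me^{2\mi t}(1-\frac\mi2s-s^2)$, whose squared modulus is $1-\frac74s^2+s^4$.
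Hence $q(1)=1$ and $|q|<1$ elsewhere on the closed unit disc.
Also
\[
-\log\big(1-\tfrac\mi2s-s^2\big)=\tfrac\mi8t^2+\big(\tfrac7{128}-\tfrac\mi{96}\big)t^4+O(t^6).
\]

\begin{example}[$d=3$, $p=1$, $N=2$]
Let $F=1/(1-x_3q(x_1)\bar q(x_2))$, where $\bar q$ has the conjugate coefficients.
The point $c=(1,1,1)$ is strictly minimal, smooth, and critical for $\alpha=(2,2,1)$, with $\ut_0=1$ and $\gt''(0)=\operatorname{diag}(\mi/4,-\mi/4)$.
The quadratic part $\frac\mi8(t_1^2-t_2^2)$ of the phase gives no decay on $\reals^2$, and it vanishes on two lines.
At the tilted point $((1-\mi\delta/4)t_1,(1+\mi\delta/4)t_2)$, however, its real part is $\delta(t_1^2+t_2^2)/16$.
Theorem~\ref{asymptotics} yields
\[
F_{n\alpha}=\frac2{\pi n}\Big(1+\frac{21}{4n}+O(n^{-2})\Big).
\]
\end{example}

\begin{example}[$d=4$, $p=1$, $N=1$]
Let $F=1/(1-x_4q(x_1)q(x_2)q(x_3))$, $\alpha=(2,2,2,1)$ and $c=(1,1,1,1)$.
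Now $\gt''(0)=\frac\mi4I$, and
\[
F_{n\alpha}=8\me^{-3\pi\mi/4}(2\pi n)^{-3/2}+O(n^{-5/2}).
\]
The principal root of the number $\det\gt''(0)=-\mi/64$ would give the wrong sign.
\end{example}

\section{Asymptotics of Fourier-Laplace integrals}\label{sec:analysis}

In this section $u$ and $g$ are holomorphic near $0\in\comps^m$, and
\[
g(0)=0,\qquad g'(0)=0,\qquad \Re g(t)>0\ \text{ for small real }t\ne0.
\]
We consider
\[
I(\omega)=\int_Xu(t)\,\me^{-\omega g(t)}\,dt,
\]
where $X$ is a small neighbourhood of $0$ in $\reals^m$.
Passing to another small neighbourhood changes $I(\omega)$ by an exponentially small amount, because $\Re g$ has a positive lower bound on the symmetric difference.

The next two theorems are the cases we need of \cite[Theorem 7.7.5]{Horm1983} and of ter Elst's theorem, quoted in \cite[Theorem 6.2]{RaWi2008}.
We prove them together.

\begin{theorem}\label{gauss}
If $A=g''(0)$ is invertible, then for each $N\in\nats$,
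\[
I(\omega)=(2\pi/\omega)^{m/2}(\det A)^{-1/2}\sum_{k<N}\omega^{-k}L_k(u,g)+O(\omega^{-m/2-N}).
\]
\end{theorem}

\begin{theorem}\label{gamma}
If $m=1$ and $g$ has a zero of order $v$ at $0$, then for each $N\in\nats$,
\[
I(\omega)=\sum_{k<N}\omega^{-(k+1)/v}L_k^{[v]}(u,g)+O(\omega^{-(N+1)/v}).
\]
\end{theorem}

Write $g=P+\gu$, where $P$ is the lowest homogeneous part of $g$ and has degree $v$.
Thus $P(z)=\frac12z\cdot Az$ and $v=2$ in the first theorem, and $P(z)=az^v$ in the second.
In both cases $P'(t)\ne0$ for real $t\ne0$.
Also $\Re P\ge0$ on $\reals^m$, since $P(t)=\lim_{s\downarrow0}s^{-v}g(st)$.

In the first theorem we may assume that the real symmetric matrix $\Im A$ is diagonal.
Indeed, a real orthogonal change of variables achieves this and preserves $dt$, the eigenvalues of $A$, and $L_k(u,g)$.
For $\delta>0$ and $t\in\reals^m$ define the \textbf{tilt}
\[
\phi(t)=t-\mi\delta\,|t|^{2-v}\Im P'(t),\qquad\phi(0)=0.
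\]
In the first theorem $\phi$ is the diagonal matrix $\Lambda=I-\mi\delta\Im A$.
In the second it multiplies each half-line by a constant close to $1$.
In either case $\phi_j(t)$ depends only on $t_j$, and $\phi(st)=s\phi(t)$ for $s>0$.
Integrals over images of $\phi$ are taken with $dz=\det\phi'(t)\,dt$.

\begin{lemma}[Step 3]\label{tilt}
Let $Q=[-r,r]^m$ with $r>0$ small enough.
For every small enough $\delta>0$ there is $\kappa>0$ such that
\begin{equation}\label{growth}
\Re g(\phi(t))\ge\kappa|t|^v\quad(t\in Q),\qquad
\Re P(\phi(t))\ge\kappa|t|^v\quad(t\in\reals^m),
\end{equation}
and $I(\omega)$ differs from $\int_{\phi(Q)}u\,\me^{-\omega g}\,dz$ by an exponentially small amount.
\end{lemma}

\begin{proof}
The function $\Psi(t)=\Re P(t)+|t|^{2-v}|\Im P'(t)|^2$ is nonnegative.
If it vanished at a real $t\ne0$, then $t$ would minimize $\Re P$, so both $\Re P'(t)$ and $\Im P'(t)$ would vanish, which is impossible.
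By homogeneity, $\Psi(t)\ge\mu|t|^v$ for some $\mu>0$.

For small $t$ and $\delta\le1$, Taylor's formula at $t$ gives
\[
\Re g(\phi(t))=\Re g(t)+\delta|t|^{2-v}|\Im P'(t)|^2+O\big(\delta|t|^{v+1}+\delta^2|t|^v\big),
\]
because $\phi(t)-t=O(\delta|t|)$, $g'(t)=P'(t)+O(|t|^v)$ and $g''(z)=O(|z|^{v-2})$.
Since $\Re g(t)$ is nonnegative, it is at least $\delta\Re g(t)=\delta\Re P(t)+O(\delta|t|^{v+1})$.
Hence
\[
\Re g(\phi(t))\ge\delta\,\big(\mu-C|t|-C\delta\big)\,|t|^v,
\]
with $C$ independent of $t$ and $\delta$.
This is the first inequality of \eqref{growth} when $r$ and $\delta$ are small.
The second follows on replacing $t$ by $st$, dividing by $s^v$, and letting $s\downarrow0$.

Now fix $r$ and take $X=Q$.
There is $\eta>0$ such that $\Re g\ge\eta$ on a complex neighbourhood $Y$ of the boundary $\del Q$.
By Cauchy's theorem in one variable at a time, we may replace the $j$th factor $[-r,r]$ of $Q$ by the path that runs vertically from $-r$ to $\phi_j(-r)$, follows $\phi_j$ to $\phi_j(r)$, and returns vertically to $r$.
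The product of these paths consists of $\phi(Q)$ and finitely many pieces on which some coordinate lies on a vertical segment.
A point of such a piece has real part in $\del Q$ and imaginary part $O(\delta)$, so it lies in $Y$ when $\delta$ is small.
These pieces therefore contribute $O(\me^{-\eta\omega})$.
\end{proof}

Let $\Sigma=\phi(\reals^m)$, and let $[f]_s$ denote the homogeneous part of degree $s$ in the Maclaurin series of $f$.

\begin{lemma}[Step 4]\label{taylor}
If \eqref{growth} holds, then for each $M\in\nats$,
\[
\int_{\phi(Q)}u\,\me^{-\omega g}\,dz
=\sum_{k<M}\omega^{-(m+k)/v}\sum_{l=0}^k\frac{(-1)^l}{l!}\int_\Sigma[u\gu^l]_{k+vl}\,\me^{-P}\,dz
+O\big(\omega^{-(m+M)/v}\big).
\]
The constant depends only on $M$, $r$, $\phi$, $\kappa$, and bounds for $u$ and $g$ on a fixed open polydisc containing $\phi(Q)$.
\end{lemma}

\begin{proof}
Evaluate all functions at $z=\phi(t)$ with $t\in Q$.
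For $0\le s\le1$ the number $P+s\gu=(1-s)P+sg$ has real part at least $\kappa|t|^v$.
So Taylor's formula for $s\mapsto\me^{-\omega(P+s\gu)}$ gives
\[
\Big|\me^{-\omega g}-\me^{-\omega P}\sum_{l<M}\frac{(-\omega\gu)^l}{l!}\Big|
\le|\omega\gu|^M\me^{-\kappa\omega|t|^v}.
\]
Multiply by $u$.
As $u\gu^l=O(|t|^{l+vl})$, we may replace $u\gu^l$ by $\sum_{k=l}^{M-1}[u\gu^l]_{k+vl}$ with error $O(|t|^{M+vl})$.
The total error is then
\[
O\Big(\sum_{l=0}^M\omega^l\,|t|^{M+vl}\,\me^{-\kappa\omega|t|^v}\Big),
\]
and its integral over $\reals^m$ is $O(\omega^{-(m+M)/v})$.
Each remaining term is a polynomial times $\me^{-\omega P}$, so by \eqref{growth} its integral extends from $\phi(Q)$ to $\Sigma$ with exponentially small error.
The substitution $z\mapsto\omega^{-1/v}z$, which preserves $\Sigma$, finishes the proof.
\end{proof}

All that is left is to evaluate the integrals over $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{gauss}]
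For $\xi\in\comps^m$ and complex symmetric $S$ with positive definite real part, the Gaussian integral is
\[
\int_{\reals^m}\me^{\xi\cdot t-t\cdot St/2}\,dt=(2\pi)^{m/2}(\det S)^{-1/2}\,\me^{\xi\cdot S^{-1}\xi/2}.
\]
(This is elementary for real $S$ and $\xi$, and both sides are holomorphic.)
By \eqref{growth} we may take $S=\Lambda A\Lambda$.
Writing $\Lambda\xi$ for $\xi$, we get
\[
\int_\Sigma\me^{\xi\cdot z-P(z)}\,dz=(2\pi)^{m/2}\,\sigma\,\me^{\xi\cdot A^{-1}\xi/2},
\qquad\sigma=\det\Lambda\,\big(\det(\Lambda A\Lambda)\big)^{-1/2}.
\]
The number $\sigma$ is continuous in $\delta$ down to $\delta=0$, and its square is $1/\det A$.
So it is constant and equals $(\det A)^{-1/2}$.

Comparing Taylor coefficients in $\xi$ shows that a homogeneous polynomial $f$ satisfies
\[
\int_\Sigma f\,\me^{-P}\,dz=(2\pi)^{m/2}(\det A)^{-1/2}\,\frac{(-\mathcal H)^sf}{2^s\,s!}
\]
if it has degree $2s$, and that the integral is zero if it has odd degree.
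Apply Lemmas~\ref{tilt} and \ref{taylor} with $v=2$ and $M=2N$.
The terms of odd index vanish.
In the term of index $2k$ we have $s=k+l$, and the sum over $l$ is $(2\pi)^{m/2}(\det A)^{-1/2}L_k(u,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gamma}]
On the positive half-line $\phi(t)=\lambda t$, where $\lambda$ is close to $1$, $\Re a\ge0$ and $\Re(a\lambda^v)>0$.
Euler's integral gives
\[
\int_0^\infty(\lambda t)^s\,\me^{-a(\lambda t)^v}\lambda\,dt
=\frac1v\,\Gamma\Big(\frac{s+1}v\Big)\,a^{-(s+1)/v}.
\]
The negative half-line contributes $(-1)^s$ times the same expression with $(-1)^va$ in place of $a$.
Thus $\int_\Sigma z^s\me^{-P}dz=\gamma_s$, and Lemmas~\ref{tilt} and \ref{taylor} with $M=N$ give the result.
\end{proof}

We end with the perturbation statement used for uniformity.
It plays no part in the proofs of Theorems~\ref{asymptotics} and \ref{degenerate}.

\begin{proposition}\label{stable}
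Assume the hypotheses of Theorem~\ref{gauss}.
For small $\theta\in\reals^m$ let $z_\theta$ be the stationary point near $0$ of $g_\theta(z)=g(z)+\mi\theta\cdot z$, and put
\[
u^*(z)=u(z_\theta+z),\qquad g^*(z)=g_\theta(z_\theta+z)-g_\theta(z_\theta).
\]
Then $\me^{\omega g_\theta(z_\theta)}\int_Xu\,\me^{-\omega g_\theta}dt$ has the expansion of Theorem~\ref{gauss} with $u^*$ and $g^*$ in place of $u$ and $g$, uniformly in $\theta$.
\end{proposition}

\begin{proof}
By the implicit function theorem $z_\theta$ exists and tends to $0$ with $\theta$.
Keep the coordinates, $r$ and $\phi$ chosen for $g$.
In the proof of Lemma~\ref{tilt}, translate the middle part of the $j$th path by $(z_\theta)_j$ and join its ends to $\pm r$ by segments.
The discarded pieces move by $O(|z_\theta|)$, so $\Re g_\theta\ge\eta/2$ on them for small $\theta$.
Moreover $\Re g_\theta=\Re g$ at real points, and $g_\theta(z_\theta)\to0$.
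Hence our quantity equals $\int_{\phi(Q)}u^*\me^{-\omega g^*}dz$ up to a uniformly exponentially small error.

The function $g^*-g$ and its gradient vanish at $0$, and its Hessian tends to $0$ uniformly.
So $g^*$ and its quadratic part satisfy \eqref{growth} with $\kappa/2$, and Lemma~\ref{taylor} applies uniformly.
The Gaussian integrals are evaluated as before, with $A^*=(g^*)''(0)$ in place of $A$.
The new $\sigma$ equals $(\det A^*)^{-1/2}$, since both are continuous in $\theta$, have the same nonzero square, and agree at $\theta=0$.
\end{proof}

\end{document}
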